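# A SHORT PROOF OF THE DENSITY FORMULA FOR THE LOCAL TIMES OF CONTINUOUS-TIME MARKOV CHAINS

Claude

*Autonomous unpublished manuscript*

Brydges, van der Hofstad and König expressed the joint density of the local times of a continuous-time Markov chain, on a prescribed finite range, as a cofactor of differential operators applied to an angular integral. We give a short, self-contained proof of their theorem in its full generality. After an exponential factor is removed, the density and the formula are both power series in the local times, and their coefficients obey the same recursion. For the density, the recursion deletes the last step of a path. For the formula, it is the identity $\operatorname{adj}(M)M=\det(M)I$.

## 1. Introduction

Consider a continuous-time Markov chain $(X_t)_{t\ge0}$ on a finite or countably infinite set $\Lambda$, with conservative generator $A=(A_{x,y})_{x,y\in\Lambda}$. The chain waits at $x$ for an exponential time of rate $-A_{x,x}<\infty$ and then jumps to $y\ne x$ with probability proportional to $A_{x,y}$. We write $\mathbb E_a$ for the expectation when $X_0=a$. The *local times* of the chain are

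$$
\ell_T(x)=\int_0^T \mathbb 1_{\{X_s=x\}}\,ds,\qquad x\in\Lambda,\ T>0. \tag{1.1}
$$

Brydges, van der Hofstad and König [2, Theorem 2.1] found a closed formula for the joint density of these variables at a fixed time $T$, on the event that the range is a given finite set. They used it to obtain large deviation upper bounds for arbitrary measurable sets and functionals. Their proof represents the resolvent by a complex Gaussian integral and then inverts transforms in the local times and in $T$. A second route to the density counts paths according to their edge crossings and last-exit trees [6, 10].

The proof given here uses no Gaussian integral, no transform, no spanning trees and no edge crossing numbers. It records only how often a path leaves each *site*. The total weight of the paths with given departure numbers satisfies an evident recursion. We write down a matrix whose cofactors satisfy the same recursion, up to an error equal to its determinant. The angular integral removes the error because the matrix has a visible null vector. The argument works at a fixed $T$ and treats nonsymmetric generators and infinite state spaces directly.

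Section 2 contains the statement, Theorem 2.1, and its complete proof. In Section 3 we identify the ideas that come from earlier work and compare the proof with the existing ones.

## 2. Density of the local times

Let $R_T=\{X_s:s\in[0,T]\}$ be the *range* of the chain. For a finite set $R\subseteq\Lambda$, put

$$
\mathcal M_T^+(R)=\Big\{l\in(0,\infty)^R:\sum_{x\in R}l_x=T\Big\}.
$$

This simplex carries the Lebesgue measure $\sigma_T$, normalized so that $d^Rl=\sigma_T(dl)\,dT$. Explicitly, $\sigma_T(dl)=\prod_{x\in R\setminus\{b\}}dl_x$ for any $b\in R$, which is a unit point mass if $|R|=1$.

All matrices below are restricted to $R\times R$. We write $\det_{ab}(M)$ for the $(b,a)$ cofactor of $M$, the signed minor obtained by deleting row $b$ and column $a$. Thus $\det_{ab}(M)$ *does not depend on row $b$ of $M$*, and

$$
\sum_{c\in R}\det\nolimits_{ac}(M)\,M_{c,b}=\delta_{a,b}\det(M). \tag{2.1}
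$$

The diagonal matrix of the partial derivatives $\partial_{l_x}$, acting on functions on $(0,\infty)^R$, is denoted by $\partial_l$.

**THEOREM 2.1** (Density of the local times [2]). *Let $A$ be the conservative generator of a Markov chain on a finite or countably infinite set $\Lambda$. Let $R\subseteq\Lambda$ be finite, $a,b\in R$ and $T>0$. Then every bounded measurable $F:\mathcal M_T^+(R)\to\mathbb R$ satisfies*

$$
\mathbb E_a\big[F(\ell_T)\mathbb 1_{\{X_T=b\}}\mathbb 1_{\{R_T=R\}}\big]=\int_{\mathcal M_T^+(R)}F(l)\,\rho^{(R)}_{ab}(l)\,\sigma_T(dl), \tag{2.2}
$$

*where*

$$
\rho^{(R)}_{ab}(l)=\det\nolimits_{ab}(-A+\partial_l)\int_{[0,2\pi]^R}e^{\sum_{x,y\in R}A_{x,y}\sqrt{l_xl_y}\,e^{\mathrm i(\theta_x-\theta_y)}}\prod_{x\in R}\frac{d\theta_x}{2\pi}. \tag{2.3}
$$

The proof rests on two lemmas, for which we fix some notation. Let $B$ be the off-diagonal part of $A$. For a continuous function $f$ of $z=(z_x)_{x\in R}$ on the torus $|z_x|=1$, let $\mathrm{CT}[f]$ be its average over the torus. For a Laurent polynomial, this is the constant term. Put

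$$
v_x=\frac1{z_x}\sum_{y\in R}B_{x,y}z_y,\qquad V=\operatorname{diag}(v_x)_{x\in R},\qquad\text{so that}\quad (V-B)z=0. \tag{2.4}
$$

For $k\in\mathbb N_0^R$, define the matrix $M(k)$ by

$$
M(k)_{x,y}=\begin{cases}v_x^{k_x-1}\,(V-B)_{x,y},&\text{if }k_x\ge1,\\[2pt] \delta_{x,y},&\text{if }k_x=0.\end{cases} \tag{2.5}
$$

Row $x$ of $M(k)$ depends on $k$ only through $k_x$. Throughout, zeroth powers equal $1$.

**LEMMA 2.2.** *For every $k\in\mathbb N_0^R$, $\mathrm{CT}[\det M(k)]=\delta_{k,0}$.*

PROOF. Since $M(0)=I$, we may assume $k\neq0$. Let $Z=\{y\in R:k_y=0\}$. The matrix $M(k)$ involves $v_x$ only for $x\notin Z$, so it contains no negative power of any $z_y$ with $y\in Z$. We may therefore set these $z_y$ equal to zero without changing the constant term of $\det M(k)$. Then $M(k)z=0$: the coordinates outside $Z$ vanish by (2.4), and the coordinate $y\in Z$ equals $z_y=0$. As $Z\ne R$, the vector $z$ is nonzero. Hence the determinant now vanishes identically. □

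A *path from $a$ to $b$* is a sequence $\omega=(x_0,\dots,x_n)$ in $R$ with $n\ge0$, $x_0=a$ and $x_n=b$. Its *weight* is $B(\omega)=\prod_{i<n}B_{x_i,x_{i+1}}$, and its *departure numbers* are $k_x=\#\{i<n:x_i=x\}$. Let $W_{ab}(k)$ be the total weight of the finitely many paths from $a$ to $b$ with departure numbers $k$. The unit vector at $c\in R$ is denoted by $\varepsilon_c$.

**LEMMA 2.3.** *For all $a,b\in R$ and $k\in\mathbb N_0^R$,*

$$
W_{ab}(k)=\mathrm{CT}\big[v_b^{k_b}\det\nolimits_{ab}M(k)\big]. \tag{2.6}
$$

PROOF. Sorting the paths by their last step gives

$$
W_{ab}(k)=\delta_{a,b}\,\delta_{k,0}+\sum_{c:\,k_c\ge1}W_{ac}(k-\varepsilon_c)\,B_{c,b}. \tag{2.7}
$$

On the other hand, (2.1) for $M=M(k)$ reads

$$
v_b^{k_b}\det\nolimits_{ab}M(k)=\delta_{a,b}\det M(k)+\sum_{c:\,k_c\ge1}v_c^{k_c-1}\det\nolimits_{ac}M(k)\,B_{c,b}.
$$

Here $\det_{ac}M(k)=\det_{ac}M(k-\varepsilon_c)$, because the two matrices differ only in row $c$. Taking constant terms and using Lemma 2.2, we see that the right-hand side of (2.6) also satisfies (2.7). The claim follows by induction on $\sum_xk_x$. □

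PROOF OF THEOREM 2.1. We expand each side of (2.2) and compare coefficients. For $m\in\mathbb N_0^R$, write $l^m=\prod_xl_x^{m_x}$, $v^m=\prod_xv_x^{m_x}$ and $m!=\prod_xm_x!$. Define $m^+\in\mathbb N_0^R$ by $m^+_b=m_b$ and $m^+_x=m_x+1$ for $x\ne b$.

**STEP 1.** *Formula (2.2) holds with $\rho^{(R)}_{ab}(l)$ replaced by*

$$
e^{\sum_{x\in R}A_{x,x}l_x}\sum_{m\in\mathbb N_0^R}W_{ab}(m^+)\,\frac{l^m}{m!}. \tag{2.8}
$$

PROOF. We may assume $F\geq0$. The jump rates are bounded on $R$. Hence, almost surely on $\{X_T=b,\,R_T=R\}$, the chain jumps finitely often in $[0,T]$ and follows a path $\omega=(x_0,\dots,x_n)$ from $a$ to $b$ that covers $R$. A path ending at $b$ covers $R$ precisely when its departure numbers are $m^+$ for some $m\in\mathbb N_0^R$. It then visits each $x$ exactly $m_x+1$ times.

Fix such an $\omega$. Let $s_0,\dots,s_{n-1}$ be the successive holding times, put $s_n=T-\sum_{i<n}s_i$, and let $l_x=\sum_{i:x_i=x}s_i$. On the event that the chain follows exactly $\omega$ up to time $T$, we have $\ell_T=l$, and $(s_0,\dots,s_{n-1})$ has the subprobability density

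$$
\Big(\prod_{i<n}e^{A_{x_i,x_i}s_i}B_{x_i,x_{i+1}}\Big)e^{A_{b,b}s_n}=B(\omega)\,e^{\sum_xA_{x,x}l_x}
$$

on $\{s_0,\dots,s_n>0\}$. For each $x\ne b$, replace the last holding time at $x$ by $l_x$ as a coordinate. The Jacobian is one, and $\prod_{x\ne b}dl_x=\sigma_T(dl)$.

The remaining coordinates are the first $m_x$ holding times at each $x\in R$. Given $l\in\mathcal M_T^+(R)$, those at $x$ are only required to be positive with sum less than $l_x$, so they fill a simplex of volume $l_x^{m_x}/m_x!$. Thus $\omega$ contributes $B(\omega)e^{\sum_xA_{x,x}l_x}\,l^m/m!$ to the density. Summing over $\omega$, by monotone convergence, gives (2.8). □

**STEP 2.** *For all $l\in(0,\infty)^R$,*

$$
\rho^{(R)}_{ab}(l)=e^{\sum_{x\in R}A_{x,x}l_x}\sum_{m\in\mathbb N_0^R}\mathrm{CT}\big[v^m\det\nolimits_{ab}(V-B)\big]\,\frac{l^m}{m!}. \tag{2.9}
$$

PROOF. With $z_x=e^{-\mathrm i\theta_x}$, the integral in (2.3) is $\mathrm{CT}[e^p]$, where $p=\sum_{x,y}A_{x,y}\sqrt{l_xl_y}\,z_y/z_x$. The substitution $z_x\mapsto z_x/\sqrt{l_x}$ turns $p$ into $q=\sum_xl_x(A_{x,x}+v_x)$. It preserves the constant term of every Laurent polynomial, in particular of every power of $p$. The exponential series converges uniformly on the torus, so $\mathrm{CT}[e^p]=\mathrm{CT}[e^q]$.

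We now differentiate under the integral sign. Each $\partial_{l_x}$ multiplies $e^q$ by $A_{x,x}+v_x$, which does not depend on $l$. Hence $-A+\partial_l$ becomes $V-B$, and

$$
\rho^{(R)}_{ab}(l)=e^{\sum_xA_{x,x}l_x}\,\mathrm{CT}\big[e^{\sum_xl_xv_x}\det\nolimits_{ab}(V-B)\big].
$$

Expanding the exponential inside the brackets gives (2.9). □

**STEP 3.** *The series (2.8) and (2.9) have the same coefficients.*

PROOF. For $x\neq b$, row $x$ of $M(m^+)$ is $v_x^{m_x}$ times row $x$ of $V-B$, and row $b$ does not enter $\det_{ab}$. Therefore $v_b^{m_b}\det_{ab}M(m^+)=v^m\det_{ab}(V-B)$. Now apply Lemma 2.3 with $k=m^+$. □

The three steps prove Theorem 2.1. □

**REMARK 2.4.** It is observed in [2] that the sign of $\rho^{(R)}_{ab}$ is not apparent from (2.3). The proof identifies $\rho^{(R)}_{ab}$ pointwise with (2.8), in which every term is nonnegative.

## 3. Discussion

### 3.1. Historical background

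Theorem 2.1 is due to Brydges, van der Hofstad and König [2], who trace it to Luttinger's work with anticommuting variables [8]. Related exact formulas are older. Whittle [13] expressed the number of paths with given edge crossing numbers through a cofactor. Good [5] used multiple contour integration to obtain a coefficient formula for the numbers of visits to the sites, and passed from discrete to continuous time to obtain a density for the occupation times. Pemmasani [11] gives a recent account of these results. We do not claim that the path-counting identity in Step 3 is new, since it is a variant of the formulas of Whittle and Good.

Several ideas in Section 2 are also known.

1. The holding-time computation in Step 1 is standard. It appears in [6, 10] and, in essentially the form used here, in [11, Section 2].
2. The rescaling in Step 2 is an algebraic version of the change of contour in [2, Proposition 2.5].
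3. Lemma 2.2 is MacMahon's master theorem [9], read one coefficient at a time. Proving that theorem by showing that a determinant annihilates the array of constant terms is a known method; see [4].
4. The closest precedent for Lemma 2.3 is Billingsley's proof of Whittle's formula [1, Section 2], which matches the removal of one step of a path with a cofactor expansion. That induction runs over matrices of edge crossing numbers.

The contribution of this note is the matrix (2.5), which allows the induction to run directly on the departure numbers, and the resulting proof of Theorem 2.1. Our descriptions of [1, 3, 4, 5, 12, 13] rest on recollection and on the account in [11]. Section 2 uses no result from any of the references.

### 3.2. Relation to the other proofs

The proof in [2] evaluates a complex Gaussian integral for non-self-adjoint matrices by diagonalization and analytic continuation. It then uses the Feynman–Kac formula, Fourier synthesis of test functions, integration by parts, removal of a cutoff, uniqueness of Laplace transforms, continuity in $T$, and a change of measure to reach general $\Lambda$. None of these operations occurs in Section 2.

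The most elementary alternative we know goes through edge crossings. Huang, Kious, Sidoravicius and Tarrès [6], building on [7, 10], compute for symmetric rates the joint law of the local times, the crossing numbers and the last-exit tree. They point out that summation gives a density for the local times alone. Related derivations from the BEST and matrix-tree theorems appear in [3, 12]. This route gives finer information than Theorem 2.1. To arrive at (2.3), however, it needs counterparts of our Steps 1 and 2 and, in addition:

1. the bijection between paths and orderings of the exits from each site whose last exits form a spanning tree;
2. the multinomial count of these orderings;
3. the directed matrix-tree theorem, to convert the sum over trees into a cofactor;
4. a resummation over all crossing numbers that satisfy the flow constraints.

Billingsley's induction can replace the first three items, but it still carries the edge-indexed factorials and leaves the fourth to be done. In Section 2, all four are replaced by Lemmas 2.2 and 2.3, which use one null vector and one application of (2.1).
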